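\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{prob}{Problem}
\newcommand{\MB}{\mathrm{MB}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{The Erd\H os--Tur\'an problem for multiplicative bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how few representations a multiplicative basis can have. Every basis of order 2 represents infinitely many $n$ in $\gg\log n/\log\log n$ ways. We construct one with $o(\log n)$ representations, which meets the lower bound except at integers with very many divisors. For order $h$, the least possible growth is $(\log n)^{h-O(\log h)}$.
\end{abstract}

\section{Introduction}

For a set $A$ of positive integers and $h\ge2$, let $S_{A,h}(n)$ be the number of tuples $(a_1,\dots,a_h)\in A^h$ with product $n$. If $S_{A,h}$ never vanishes, then $A$ is a \emph{multiplicative basis of order $h$}, and we write $A\in\MB_h$. The number of divisors of $n$ is denoted by $\tau(n)$, and $\log_2$ is the logarithm to base 2.

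A basis can be economical by having few elements or by having few representations. In the first sense, Raikov \cite{Ra} found the right order of magnitude, $x/\log^{1-1/h}x$ elements up to $x$. The constants were improved by Pach and S\'andor \cite{PS} and by Kocsis, Matolcsi, S\'andor and T\H ot\H os \cite{KMST}, who also asked about the average of $S_{A,2}$. The thin bases of \cite{KMST} come from partitions of the primes, and are wasteful in the second sense: they give some integers $\exp(c\log n/\log\log n)$ representations.

For additive bases, the second sense is the subject of the Erd\H os--Tur\'an conjecture \cite{ET}, that the representation function must be unbounded. Erd\H os \cite{E56} found an additive basis of order 2 with $O(\log n)$ representations, and the strong form of the conjecture says that $o(\log n)$ is impossible. Erd\H os and Tetali \cite{ETe} obtained $O(\log n)$ for every order. The multiplicative version of the original conjecture was proved by Erd\H os in 1964. Ne\v set\v ril and R\"odl \cite{NR} gave a proof by Ramsey's theorem, which extends to all orders.

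\begin{thm}[\cite{E64} for $h=2$; see \cite{Na} for all $h$]
For every $A\in\MB_h$, the function $S_{A,h}$ is unbounded.
\end{thm}

To our knowledge, the true rate of growth has not been determined for any $h$. We begin with a lower bound.

\begin{thm}\label{lower}
Let $\beta_h=\log_2\binom h{\lfloor h/2\rfloor}$. For every $A\in\MB_h$ and all large $x$, there is $n\le x$ with
\[
S_{A,h}(n)\gg_h\Big(\frac{\log x}{\log\log x}\Big)^{\beta_h}\qquad\text{and}\qquad\tau(n)\le(\log n)^{O_h(1)}.
\]
\end{thm}

Note that $\beta_2=1$. Our main result is a construction that nearly attains this bound.

\begin{thm}\label{main}
There exists $A\in\MB_2$ such that, for all large $n$,
\[
S_{A,2}(n)\ll\frac{\log n}{\log\big(\log n/\log\tau(n)\big)}.
\]
\end{thm}

Since $\log\tau(n)\ll\log n/\log\log n$, the two theorems give the following.

\begin{cor}
\leavevmode
\begin{enumerate}
\item The multiplicative version of the strong Erd\H os--Tur\'an conjecture is false: some $A\in\MB_2$ has $S_{A,2}(n)\ll\log n/\log\log\log n$.
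\item Fix $0<\varepsilon<1$, and consider the maximum of $S_{A,2}(n)$ over those $n\le x$ with $\tau(n)\le\exp((\log n)^{1-\varepsilon})$. Its least possible order of magnitude, for $A\in\MB_2$, is exactly $\log x/\log\log x$.
\end{enumerate}
\end{cor}

For $h\ge3$ we have $\beta_h>1$, so the Erd\H os--Tetali theorem has no multiplicative analogue. A power of the logarithm is nevertheless enough.

\begin{thm}\label{general}
For $h\ge2$ and $\varepsilon>0$, there exists $A\in\MB_h$ with $S_{A,h}(n)\ll(\log n)^{h-1+\varepsilon}$.
\end{thm}

\begin{cor}
Let $\displaystyle\theta_h=\inf_{A\in\MB_h}\limsup_{n\to\infty}\frac{\log S_{A,h}(n)}{\log\log n}$. Then $\theta_2=1$, and in general
\[
h-\tfrac12\log_2h-1\le\beta_h\le\theta_h\le h-1.
\]
\end{cor}

Theorem \ref{lower} follows Erd\H os's method \cite{E64}, using his box theorem \cite{E64b} with parts of unequal sizes. The constructions are random, as in \cite{E56,ETe}, with probabilities taken from the coefficients of $\zeta^{1/h}$. In Theorem \ref{main}, the expected number of representations is too small for a union bound. We therefore add the unrepresented integers to the basis, and prove that they do little harm. For this to work, integers with few divisors must share their random choices. They are grouped by the binary digits at which their prime factors first differ, an invariant borrowed from the stepping-up method of Ramsey theory \cite{EHR}.

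We do not settle the density problems of \cite{KMST}. Our own results leave two gaps.

\begin{prob}
Is there $A\in\MB_2$ with $S_{A,2}(n)\ll\log n/\log\log n$ for all large $n$?
\end{prob}

\begin{prob}
What is $\theta_h$ for $h\ge3$? Is it less than $h-1$?
\end{prob}

\section{Proofs}

We write $\omega(n)$ and $\Omega(n)$ for the number of prime factors of $n$ without and with multiplicity, $\rad n$ for the product of the distinct ones, and $P(n)$ for the largest, with $P(1)=1$. Implied constants may depend on $h$ and $\varepsilon$.

The lower bound rests on the following form of the box theorem.

\begin{lem}\label{box}
Let $\mathcal H\subseteq X_1\times\dots\times X_r$ have density at least $\delta$, where $|X_j|\ge(2/\delta)^{2^{j-1}}$. Then $\mathcal H$ contains a set $\{u_1,v_1\}\times\dots\times\{u_r,v_r\}$ with $u_j\ne v_j$ for all $j$.
\end{lem}

\begin{proof}
Let $\delta'\ge\delta$ be the density of $\mathcal H$. By Cauchy--Schwarz, the intersection of the fibres above $u$ and $v$ has average density at least $\delta'^2$ over $(u,v)\in X_1^2$. The diagonal contributes $\delta'/|X_1|\le\delta'^2/2$. Hence some $u_1\ne v_1$ give density at least $\delta^2/2$, and we apply induction to that intersection.
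\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $r$ be large, $k=3hr$ and $N=2^{4h2^r}$. Choose disjoint sets $V_1,\dots,V_k$ of $N$ primes each in $(N,N^2]$. Every product of one prime from each $V_i$ has a divisor in $A$ with at least $3r$ prime factors. By pigeonholing, there is a set $I$ of at least $3r$ indices such that $A$ contains a proportion at least $\delta=2^{-k}$ of the products $\prod_{i\in I}p_i$, $p_i\in V_i$.

Partition $I$ into sets $I_1,\dots,I_r$ with $|I_j|\ge r2^{j-r}$, and let $X_j$ consist of the products over $I_j$. Then $|X_j|\ge2^{4hr2^j}$, so Lemma \ref{box} applies. With $m=\lfloor h/2\rfloor$, put
\[
n=\prod_{j=1}^ru_j^{m}v_j^{h-m}.
\]
For each $j$, we may choose freely which $m$ of the $h$ factors receive $u_j$. Thus $S_{A,h}(n)\ge\binom hm^r=(2^r)^{\beta_h}$. Also $2^r\le\log n\ll r2^r$ and $\tau(n)\le(h+1)^{2k}$. It remains to take $2^r$ comparable to a small multiple of $\log x/\log\log x$.
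\end{proof}

We now prepare the constructions. Size will be measured by the completely additive function $L$ with $L(p)=\lfloor\log_2p\rfloor$. Thus $2^{L(n)}\le n\le4^{L(n)}$ and $\log\tau(n)\le\Omega(n)\le L(n)$. For $0\le s\le1$, let $d_s$ be the multiplicative function with
\[
d_s(p^e)=\prod_{j=1}^e\Big(1-\frac{1-s}j\Big).
\]
These are the coefficients of $\zeta^s$, so $d_s*d_t=d_{s+t}$ and $d_1=1$. We put $w=d_{1/h}$.

We use two standard inequalities \cite[Ch.~2]{JLR}. Chernoff's says that if $X$ is a sum of independent variables in $[0,1]$ and $\E X\le\lambda$, then
\begin{equation}\label{chernoff}
\Pr(X\ge s)\le(e\lambda/s)^s,\quad\text{which is at most $e^{-s}$ when $s\ge8\lambda$.}
\end{equation}
Janson's concerns a random set $R$ with independently chosen elements, and a finite family $\mathcal E$ of nonempty sets. Suppose that $\sum_{E'\in\mathcal E,\,E'\cap E\ne\emptyset}\Pr(E'\setminus E\subseteq R)\le D$ for each $E\in\mathcal E$. Then
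\begin{equation}\label{janson}
\Pr(R\text{ contains no member of }\mathcal E)\le\exp\Big(-\frac1D\sum_{E\in\mathcal E}\Pr(E\subseteq R)\Big).
\end{equation}
Almost sure statements will follow from summable failure probabilities by the Borel--Cantelli lemma.

The \emph{random factorisation} of $m$ is the tuple $(b_1,\dots,b_h)$ with product $m$, chosen with probability $w(b_1)\cdots w(b_h)$.

\begin{lem}\label{fact}
For the random factorisation of $m>1$, let $X=-\log w(b_1)$, $Z=-\log d_{1-1/h}(m/b_1)$ and $\mu=\mu(m)=\E X$. Then:
\begin{enumerate}
\item $\mu\gg\log\tau(m)$, $\E Z\ge\mu/(h-1)$, and both $X$ and $Z$ have variance $O(\mu)$.
\item $\displaystyle\E\prod_{i=1}^hL(b_i)\ge\frac1{h^hh!}\prod_{j=0}^{h-1}\max\{0,L(m)-jL(P(m))\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Distinct primes are split independently. If $p^e$ exactly divides $m$, its exponent in $b_1$ equals $i$ with probability
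\[
w(p^i)d_{1-1/h}(p^{e-i})\asymp(i+1)^{1/h-1}(e-i+1)^{-1/h},
\]
because $d_s(p^i)\asymp_s(i+1)^{s-1}$. Comparison with a beta integral shows that $\log\frac{e+1}{i+1}$ and $\log\frac{e+1}{e-i+1}$ have bounded second moments. Hence both variances are $O(\omega(m))$. As $\E i=e/h$, we have $i\ge e/(2h)$ with probability at least $1/(2h)$. Together with $w(p^i)\le(i+1)^{-1/2}$, this gives $\mu\gg\log\tau(m)\gg\omega(m)$. The whole tuple has entropy $h\mu$, each $b_i$ has entropy $\mu+\E Z$, and $h-1$ entries determine the tuple. So $h\mu\le(h-1)(\mu+\E Z)$, proving (1).

The random factorisation can also be generated as follows. For each prime $p$, draw $(x_1,\dots,x_h)$ from the Dirichlet distribution with all parameters $1/h$, and give each copy of $p$ independently to $b_i$ with probability $x_i$. Then $j$ specified copies of $p$ go to $j$ specified distinct factors with probability $h^{-j}/j!$. So any $h$ distinct copies of primes go to $b_1,\dots,b_h$, respectively, with probability at least $h^{-h}/h!$. Expanding the product proves (2).
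\end{proof}

Until the end of the proof of Theorem \ref{main}, let $h=2$. The formula for $w(p^e)$ gives
\begin{equation}\label{w}
2^{-\Omega(a)}\le1/\tau(a)\le w(a)\le2^{-\omega(a)}.
\end{equation}
With $y=L(m)$, call a factorisation $m=b_1b_2$ \emph{good} if, for $i=1,2$,
\begin{equation}\label{good}
L(b_i)\ge\tfrac1{16}L(m/P(m)),\qquad|\log w(b_i)+\mu(m)|\le0.01\max\{\mu(m),\log y\}.
\end{equation}
The minimum of $L(b_1)$ and $L(b_2)$ is at most $L(m/P(m))$, and by Lemma \ref{fact}(2) its mean is at least one eighth of this. Thus the first condition holds for both factors with probability at least $1/16$. By Chebyshev's inequality, the second fails with probability $O(1/\log y)$. So the random factorisation is good with probability at least $1/20$ once $y$ exceeds a large constant $y_0$.

Number binary digits from the least significant one, starting at 0. Let $J(a)$ be the set of positions at which some two distinct prime factors of $a$ first differ. These are the branching levels of a binary tree with $\omega(a)$ leaves, so $|J(a)|\le\omega(a)$. The \emph{type} $\sigma(a)$ consists of $J(a)$ and the set of triples
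\[
\big(e,\ L(p),\ \text{the digits of $p$ in the positions }J(a)\big),\qquad p^e\,\|\,a.
\]
Distinct prime factors have distinct digit strings. The type of $n$ determines $L(n)$, $w(n)$ and the types of all divisors of $n$, indexed by their exponent vectors. The integers with $L(n)\le y$ and $\omega(n)\le\log^2y$ have $\exp(O(\log^4y))$ types.

\begin{lem}\label{class}
For every $n$ and every type $\sigma$, we have $\displaystyle\sum_{a\mid n,\ \sigma(a)=\sigma}w(n/a)\le1$.
\end{lem}

\begin{proof}
Suppose that $\sigma$ has $r$ digit strings, and that $n_i$ prime factors of $n$ match the $i$th. The sum has at most $\prod n_i\le2^{\sum(n_i-1)}\le2^{\omega(n)-r}$ terms. Each is at most $2^{r-\omega(n)}$ by \eqref{w}.
\end{proof}

Take independent uniform variables $U_a,V_\sigma\in[0,1]$, one for every positive integer and one for every type. Put $G(a)=(L(a)\log\tau(a))^{1/4}$ and
\begin{align*}
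R_y&=\{a:U_a\le(y^{0.4}+G(a))w(a)\},\\
T_y&=\{a:w(a)\ge y^{-0.64},\ V_{\sigma(a)}\le y^{0.02}w(a)^{1/2}\}.
\end{align*}
Both sets increase with $y$. Let $F$ consist of all $m$ with $L(m)\le y_0$, and all other $m$ that have no good factorisation with both factors in $R_{L(m)}\cup T_{L(m)}$. The next two lemmas show that $T_y$ and $F$ are sparse among the divisors of any integer.

\begin{lem}\label{Tsparse}
Almost surely, for all large integers $y$ and all $n$ with $L(n)\le y$,
\[
\sum_{a\mid n,\ a\in T_y}w(n/a)\le8y^{0.34}.
\]
\end{lem}

\begin{proof}
Each prime factor of $n$ divides the first factor of the random factorisation with probability at least $1/2$. So the sum is at most
\[
y^{1.28}\sum_{a\mid n}w(a)^2w(n/a)\le y^{1.28}(3/4)^{\omega(n)},
\]
which settles the case $\omega(n)>\log^2y$. Otherwise, group the divisors by type. By Lemma \ref{class}, we get a sum of independent variables in $[0,1]$. Its mean is at most $y^{0.34}$, as $\Pr(a\in T_y)\le y^{0.34}w(a)$. It depends only on $\sigma(n)$, so \eqref{chernoff} and a union bound over the types finish the proof.
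\end{proof}

\begin{lem}\label{Fsparse}
Let $F_y=\{m\in F:y/2<L(m)\le y\}$. Almost surely, for all large integers $y$:
\begin{enumerate}
\item If $L(q)\le4y$, then at most $y^{0.21}$ members $m$ of $F_y$ satisfy $\rad m\mid q$.
\item For every $n$, we have $\displaystyle\sum_{m\mid n,\ m\in F_y}w(n/m)\le y^{0.21}$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $m$ \emph{light} if $\mu(m)\le0.63\log L(m)$, and \emph{heavy} otherwise. We first show that almost surely $F$ has finitely many light members.

Let $m$ be light, $y=L(m)>y_0$ and $W=e^{-\mu(m)}\ge y^{-0.63}$. The factors of a good factorisation satisfy $Wy^{-0.01}\le w(b_i)\le Wy^{0.01}$. By Lemma \ref{class}, the good factorisations involving a given type have total probability at most $2Wy^{0.01}$. So we can greedily choose at least $W^{-1}y^{-0.01}/80$ of them, no two of which share a type. Independently, each has both factors in $T_y$ with probability at least $\min\{1,y^{0.03}W\}$. Hence the probability that no good factorisation has both factors in $T_y$ is at most $\exp(-y^{0.02}/80)$. This event depends only on $\sigma(m)$, and $\omega(m)\ll\log y$. A union bound over the types proves the claim.

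For (1), fix $y$ and $q$, and let $m$ range over the heavy integers with $y/2<L(m)\le y$ and $\rad m\mid q$. Write $k=\log\tau(m)$ and $\gamma(m)=y^{0.4}+(yk)^{1/4}$. By \eqref{w}, \eqref{good} and Lemma \ref{fact}, both factors of a good factorisation satisfy
\[
w(b_i)\le2y^{-0.62},\qquad\log\tau(b_i)\gg k.
\]
Thus $\pi(b_i):=\Pr(b_i\in R_{y/2})$ equals $((y/2)^{0.4}+G(b_i))w(b_i)$, which is less than 1 and at most $2\gamma(m)y^{-0.62}$. Moreover, $G\gg k^{1/2}$ on both factors, and $G\gg(yk)^{1/4}$ on at least one. Let $\lambda(m)$ be the sum of $\pi(b_1)\pi(b_2)$ over the good factorisations with $b_1<b_2$. These have total probability at least $1/50$, so
\begin{equation}\label{lambda}
\gamma(m)(y^{0.4}+k^{1/2})\ll\lambda(m)\le4y.
\end{equation}
For $1\le K\le y$ and $s=2+\log_2(y/K)$, the number of $m$ with $k\le K$ is at most
\[
e^{sK}\sum_{\rad m\mid q}\tau(m)^{-s}\le e^{sK}\zeta(s)^{4y}=\exp\big(O(K\log(2y/K))\big).
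\]
Since $k\ll y/\log y$ and $\lambda(m)\gg y^{0.8}+k(y/k)^{1/4}$, summing over dyadic ranges of $k$ gives
\begin{equation}\label{kraft}
\sum_me^{-\lambda(m)/6}\le1.
\end{equation}

Consider a set $M$ of such integers for which $\Lambda=\sum_{m\in M}\lambda(m)$ lies in $[y^{1.005},2y^{1.005}]$. Regard their good factorisations with $b_1<b_2$ as the edges of a graph. The sum of $\pi$ over the neighbours of any vertex is at most
\[
2y^{-0.62}\sum_{m\in M}\gamma(m)\ll y^{-1.02}\Lambda=o(1).
\]
So \eqref{janson} applies with $D=3$, and $\Pr(M\subseteq F)\le e^{-\Lambda/3}$. By \eqref{kraft}, the probability that $F$ contains any such $M$ is at most
\[
e^{-y^{1.005}/6}\prod_m\big(1+e^{-\lambda(m)/6}\big)\le e^{1-y^{1.005}/6}.
\]
By \eqref{lambda}, any $y^{0.21}$ or more of our integers include such a set $M$. There are at most $4^{4y}$ choices of $q$, and (1) follows.

For (2), we may delete from $n$ all primes with $L(p)>y$. If then $L(\rad n)\le3y$, use (1). Otherwise write $n=n_0n_1$, where every prime factor of $n_0$ is less than every prime factor of $n_1$, and $2y<L(\rad n_0)\le3y$. Put $u=L(P(n_0))$, and split a divisor $m\in F_y$ as $m_0m_1$ accordingly. We have $\Omega(m_1)\le y/u$. The prime factors of $n_0$ that do not divide $m$ have total $L$-value greater than $y$, so $\omega(n_0/m_0)\ge y/u$. Hence $w(n_0/m_0)\le w(m_1)$ by \eqref{w}. By (1) with $q=\rad(n_0m_1)$, each $m_1$ arises from at most $y^{0.21}$ values of $m$. The sum is therefore at most $y^{0.21}\sum_{m_1\mid n_1}w(m_1)w(n_1/m_1)=y^{0.21}$.
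\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B_y=R_y\cup T_y\cup F$. Call a pair $(p,b)$ \emph{lopsided} if $p\ge5$ is prime and $L(b)\le L(p)^{0.995}$. In particular, $P(b)<p$. Define
\[
A=F\cup\{a>1:a\in B_{L(a)^{1.01}}\}\cup\{pb:(p,b)\text{ lopsided},\ b\in B_{L(p)}\}.
\]

We first check that $A\in\MB_2$. As $1\in F\subseteq A$, it suffices to consider $n\notin F$. Write $y=L(n)$ and $n=pm$ with $p=P(n)$.
\begin{itemize}
\item Suppose that $(p,m)$ is lopsided. If $m\in F$, then $n\in A$. Otherwise $m=bb'$ with $b,b'\in B_{L(m)}$ and $L(b')\ge L(m)/2$. As $y_0$ is large, both $pb$ and $b'$ belong to $A$.
\item If $(p,m)$ is not lopsided, then $L(m)\ge y^{0.995}/2$. Take a good factorisation of $n$ with factors in $B_y$. They satisfy $L(b_i)^{1.01}\ge(y^{0.995}/32)^{1.01}\ge y$, so both belong to $A$.
\end{itemize}

We now bound $S_{A,2}(N)$. All estimates below hold almost surely for all large $N$, with absolute constants. Put
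\[
\ell=L(N),\quad Y=\lceil\ell^{1.01}\rceil,\quad\kappa=\lceil\log\tau(N)\rceil,\quad g=Y^{0.4}+(\ell\kappa)^{1/4},\quad\lambda=g^2+\ell^{0.999}.
\]
Since $\kappa\ll\ell/\log\ell$, we have $g\le\sqrt\ell$ and $\log(\ell/\lambda)\gg\log(\ell/\kappa)\to\infty$. It is therefore enough to prove that $S_{A,2}(N)\ll\ell/\log(\ell/\lambda)$.

Write $R,T,B$ for $R_Y,T_Y,B_Y$, and let $H=\{pb:(p,b)\text{ lopsided},\ b\in B\}$. Every divisor of $N$ in $A$ lies in $B\cup H$, and $\Pr(b\in R)\le gw(b)$ for $b\mid N$. Let $r(n)$ count the factorisations
\[
n=aa',\qquad a\ge a',\quad a\in B,\quad a'\in B\cup H.
\]
If the larger of two factors of $n$ is $pb$ with $(p,b)$ lopsided, then $L(p)\ge L(n)/8$. There are at most eight such primes $p$. Dividing out such a prime at most twice, we obtain
\[
S_{A,2}(N)\ll\max_{n\mid N}r(n).
\]
For given $\ell$, there are at most $16^\ell$ pairs $(N,n)$ with $n\mid N$. So, for each pair, we may neglect events of probability $O(e^{-3\ell})$.

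Consider the functions
\[
\phi_1=\mathbf 1_T,\qquad\phi_2=\min\{1,gw\}\,\mathbf 1_{w\ge1/\ell},\qquad\phi_3=gw\,\mathbf 1_{w<1/\ell}.
\]
We claim that
\begin{equation}\label{claim}
\sum_{a'\mid n,\ a'\in T\cup F\cup H}\phi_i(n/a')\ll\lambda\qquad(i=1,2,3).
\end{equation}

Lemmas \ref{Tsparse} and \ref{Fsparse}(2) show that for every $m\mid N$,
\begin{equation}\label{norm}
\sum_{b\mid m,\ b\in T\cup F}w(m/b)\ll Y^{0.34}.
\end{equation}
Let $(p,b)$ be lopsided with $pb\mid n$, and let $n_p$ be the part of $n$ composed of primes below $p$. If $n$ has $j$ distinct prime factors above $p$, then $w(n/pb)\le2^{-j}w(n_p/b)$. Consequently, for any $f\ge0$,
\begin{equation}\label{top}
\sum_{\substack{(p,b)\text{ lopsided}\\pb\mid n}}f(b)w(n/pb)\le2\max_{m\mid n}\sum_{b\mid m}f(b)w(m/b).
\end{equation}
Now $\phi_i\le Y^{0.64}w$. By \eqref{norm} and \eqref{top}, the terms of \eqref{claim} with $a'\in T\cup F$, or with $a'=pb$ and $b\in T\cup F$, contribute $O(Y^{0.98})=O(\lambda)$. The remaining terms contribute at most
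\[
\Phi_i=\sum_{b\in R}c_b,\qquad c_b=\sum_{\substack{p:\ (p,b)\text{ lopsided}\\pb\mid n}}\phi_i(n/pb).
\]
Condition on the variables $V_\sigma$, so that the coefficients $c_b$ are fixed. By \eqref{top} with $f=w$, we have $\E\Phi_2,\E\Phi_3\le2g^2$.

For $i=3$ and $j=\omega(n/b)$, we have $c_b\le gj\min\{1/\ell,2^{1-j}\}\le\ell^{-0.4}$. So \eqref{chernoff} gives $\Phi_3\le16g^2+3\ell^{0.6}$, except with probability at most $e^{-3\ell}$.

For $i=1,2$, a nonzero term has $\omega(n/pb)\le\log_2\ell$, so $p$ is one of the $1+\log_2\ell$ largest distinct prime factors of $n$. Hence $c_b\ll\log\ell$, and \eqref{norm} gives $\E\Phi_1\ll gY^{0.34}\log\ell\ll\lambda$. Put $z=\ell^{0.995}$. As $L(b)\le z$, the vector $(c_b)$ is determined by $g$ and the following data:
\begin{itemize}
\item the part of $n$ composed of primes with $L(p)\le z$;
\item the set $J(n)\subseteq\{0,\dots,\ell\}$;
\item the triples in $\sigma(n)$ that belong to the other primes.
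\end{itemize}
If the vector is nonzero, then $n$ is an integer $b$ with $L(b)\le z$ times $O(\log\ell)$ prime powers. In particular, $|J(n)|\le2z$. Each of the three items then has $\exp(O(z\log\ell))$ possibilities, and $g$ has at most $\ell$. Applying \eqref{chernoff} with a union bound over these vectors, rather than over $n$, gives $\Phi_i\le8\E\Phi_i+z\log^3\ell\ll\lambda$. This proves \eqref{claim}.

We can now bound $r(n)$. Apart from the possible factorisation with $a=a'$, there are five cases.
\begin{enumerate}
\item $a\in F$. Here $L(a)\ge L(n)/4$, so Lemma \ref{Fsparse}(1) allows $O(\ell^{0.21})$ values of $a$.
\item $a\in T$ and $a'\in T\cup F\cup H$. There are $O(\lambda)$ such pairs by \eqref{claim}.
\item $a\in T$ and $a'\in R$. Given the $V_\sigma$, their number is a sum of independent indicators, with mean $O(gY^{0.34})=O(\lambda)$ by \eqref{norm}.
\item $a,a'\in R$. Distinct pairs are disjoint, so their number is a sum of independent indicators with mean at most $g^2$.
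\item $a\in R$ and $a'\in T\cup F\cup H$. Condition on all $V_\sigma$ and on the $U_b$ with $b<\sqrt n$. This decides which $a'<\sqrt n$ lie in $T\cup F\cup H$. The number of pairs becomes a sum of independent indicators, with mean $O(\lambda)$ by \eqref{claim}, since $\min\{1,gw\}\le\phi_2+\phi_3$.
\end{enumerate}
In the last three cases, apply \eqref{chernoff} with $s=C\ell/\log(\ell/\lambda)$. For a large constant $C$, the failure probability is at most $e^{-3\ell}$. Thus $r(n)\ll\ell/\log(\ell/\lambda)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We return to general $h$ and $w=d_{1/h}$. Assume that $\varepsilon<1/h$, and put
\[
\gamma=1-1/h+\varepsilon,\qquad\gamma'=1-1/h+\varepsilon/2.
\]
Take independent uniform variables $U_{b,i}\in[0,1]$ for $b\ge1$ and $1\le i\le h$. Now let $R_y=\{b:\min_iU_{b,i}\le y^\gamma w(b)\}$.

We claim that there is $c>0$ such that, almost surely, all but finitely many $m$ can be written as
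\begin{equation}\label{cover}
m=b_1\cdots b_h,\qquad b_i\in R_y,\quad L(P(m)b_i)\ge cy,\quad\text{where }y=L(m).
\end{equation}
For the random factorisation, the size conditions hold with probability $\gg1$. This is clear if $L(P(m))\ge y/(2h)$, and follows from Lemma \ref{fact}(2) otherwise. Fix a small $\delta>0$. Keep only those factorisations satisfying the size conditions for which, for every $i$, the variables $X$ and $Z$ of Lemma \ref{fact}, formed with $b_i$, are within $\delta\max\{\mu,\log y\}$ of their means. By Chebyshev's inequality, these still have total probability $\gg1$.

If $\mu\le(\gamma'+\varepsilon/4)\log y$, then they have $w(b_i)\ge y^{-\gamma}$, and \eqref{cover} holds surely. Otherwise they have
\[
w(b_i)\le y^{-\gamma'},\qquad d_{1-1/h}(m/b_i)\le y^{-1/h}.
\]
Apply \eqref{janson} to the sets $\{(b_1,1),\dots,(b_h,h)\}$, where $(b,i)$ is chosen if $U_{b,i}\le y^{\gamma'}w(b)$. The expected number of sets chosen is $\gg y^{h\gamma'}$. Separating overlaps of size one from larger overlaps, we may take $D\ll y^{(h-1)\gamma'-1/h}+y^{(h-2)\gamma'}$. The failure probability is at most $\exp(-c'y^{1+\varepsilon/2})$ for some $c'>0$, which is summable over $m$. This proves the claim.

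Let $E_0$ be the finite set consisting of 1 and the exceptions. Write $a^*=a/P(a)$, and put
\[
A=\{a:a^*\in E_0\cup R_{L(a)/c}\}.
\]
Given $n$, remove its $h$ largest prime factors, counted with multiplicity and padded with ones if necessary. Factor the rest as in \eqref{cover}, or trivially if it lies in $E_0$, and return one removed prime to each factor. This shows that $A\in\MB_h$.

For the upper bound, we use the moment method of \cite{JOR}. Let $\ell=L(n)$ and $R=R_{\ell/c}$, so that $\Pr(b\in R)\le\min\{1,gw(b)\}$ with $g\asymp\ell^\gamma$. For a fixed set $E$, let $S_E$ count the tuples with $a_1\cdots a_h=n$ and all $a_l^*\in E\cup R$. We shall show that
\begin{equation}\label{planted}
K:=\max_{|E|\le(h+1)\ell}\E S_E\ll\ell^{h-1+h\varepsilon}\log^h\ell.
\end{equation}
This suffices. Indeed, let $|E|\le\ell$. Expanding $S_E^\ell$ and conditioning on the tuples one at a time gives $\E S_E^\ell\le K^\ell$, so $\Pr(S_E>8K)\le8^{-\ell}$. This is summable over $n$. There are countably many finite sets $E$, so almost surely $S_{A,h}(n)\le8K$ for all large $n$. The theorem then follows on rescaling $\varepsilon$.

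To prove \eqref{planted}, classify the tuples by the number $i$ of indices $l$ with $a_l^*\notin E$. If $i=0$, reorder so that $P(a_h)$ is least. Given $a_1^*,\dots,a_{h-1}^*$, the numbers $P(a_1),\dots,P(a_{h-1})$ are the $h-1$ largest remaining prime factors of $n$, again padded with ones. So there are $O(\ell^{h-1})$ such tuples.

Let $i\ge1$ and $\theta=\frac{h(i-1)}{i(h-1)}\in[0,1]$. The inequality $(1-t)^\theta\le1-\theta t$ gives $w^\theta\le d_{1/i}$. Hence
\[
\Pr(b\in R)\le g^\vartheta d_s(b)\qquad\text{for }(\vartheta,s)=(1,1/h)\text{ and for }(\vartheta,s)=(\theta,1/i).
\]
Suppose that $j\le i$ of the factors share the value $a_l^*=b$. Their product $v$ determines them up to order, and $d_s(b)\le d_{js}(b^j)\ll d_{js}(v)$. Here the first inequality holds because $(1-t)^{-js}$ dominates $(1-t^j)^{-s}$ coefficientwise, as do their logarithms. Sum over the patterns of coincidences. The expected number of $i$-tuples with a given product $m$ and all $a_l^*\in R$ is then
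\[
\ll\min\{g^{\theta i},\,g^id_{i/h}(m)\},\qquad\text{where }g^{\theta i}\ll\ell^{i-1+h\varepsilon}.
\]
This settles $i=h$.

For $1\le i<h$, choose the $h-i$ values $a_l^*\in E$ in $O(\ell^{h-i})$ ways, and let $n'$ be $n$ divided by their product. The corresponding $P(a_l)$ can be chosen in at most $(\omega(n')+1)^h$ ways. They leave a product $m$ with $d_{i/h}(m)\le(1-1/h)^{\omega(n')-h}$. Use the first bound in the minimum if $\omega(n')\le C\log\ell$, and the second otherwise, where $C$ is large. These tuples contribute $O(\ell^{h-i}\ell^{i-1+h\varepsilon}\log^h\ell)$, which proves \eqref{planted}.
\end{proof}

\end{document}
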